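\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[A multiplicative Ulyanov inequality]{A multiplicative form of the sharp Ulyanov inequality in $L_p(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moduli of smoothness; Ulyanov inequality; local approximation; refined Sobolev inequalities}

\begin{abstract}
We strengthen the sharp Ulyanov inequality between $\omega_\alpha(f,\delta)_q$ and $\omega_\beta(f,\delta)_p$ for all $0<p<q<\infty$ and $\alpha\le\beta$. Only the power $p/q$ of the $L_p$-modulus is kept, and the remaining factor is replaced by the largest local oscillation of $f$. We find all power weights and integrability exponents of this factor for which the inequality holds. In the principal case, the oscillation can be replaced by Littlewood--Paley blocks if and only if $q\ge1$. This extends refined Sobolev inequalities to $0<p<1$.
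\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim of the paper}
An inequality of Ulyanov type estimates the smoothness of a function in $L_q$ through its smoothness in $L_p$, $p<q$. Kolomoitsev and Tikhonov \cite[Property~9 and Theorem~12]{KT} proved such an inequality on $\R^d$ for all $p>0$. For $q<\infty$, $\theta=d(1/p-1/q)$, $\gamma=\beta-\alpha\ge0$, and $0<\delta<1$, it reads
\begin{equation}\label{old}
\omega_\alpha(f,\delta)_q\lesssim\delta^\alpha\|f\|_p+\frac{\omega_\beta(f,\delta)_p}{\delta^\gamma}\,\eta\Big(\frac1\delta\Big)
+\bigg(\int_0^\delta\Big(\frac{\omega_{\alpha+m}(f,t)_p}{t^\theta}\Big)^q\frac{dt}t\bigg)^{\frac1q}.
\end{equation}
Here $\alpha+m$ is an auxiliary order. The weight is $\eta(t)=t^\theta$ if $\gamma=0$. Otherwise it is $t^{\max(\theta-\gamma,\,d(1/p-1)_+)}$, with an additional logarithm in some critical cases.

This estimate loses information when $f$ oscillates in many places. If a compactly supported function is replaced by the sum of $M$ distant translates, the left-hand side is multiplied by about $M^{1/q}$ and the right-hand side by about $M^{1/p}$. No choice of $\eta$ removes this loss. We prove a stronger, multiplicative inequality which does, and we determine its exact range of validity.

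We write $F\lesssim G$ if $F\le CG$ with $C$ depending only on the dimension and on the fixed exponents and orders, and $F\asymp G$ for a two-sided estimate. For $I\subset(0,\infty)$ and $0<v\le\infty$, we put $L_v^*(I)=L_v(I,dt/t)$.

The results are stated in Subsection~1.3. Section~2 contains inequalities for local approximations and differences, and Section~3 contains the proofs.

\subsection{Moduli of smoothness and of oscillation}
For $\sigma>0$ and $h\in\R^d$, let
\[
\Delta_h^\sigma f(x)=\sum_{n=0}^\infty(-1)^n\binom\sigma n f(x+(\sigma-n)h),\qquad
\omega_\sigma(f,\delta)_u=\sup_{|h|\le\delta}\|\Delta_h^\sigma f\|_u .
\]
We call $\sigma$ \emph{$u$-admissible} if $\sigma\in\N\cup((1/u-1)_+,\infty)$. In this case $\Delta_h^\sigma$ is bounded in $L_u$. Throughout the paper,
\[
0<p<q<\infty,\quad 0<\alpha\le\beta,\quad \alpha\text{ is $q$-admissible},\quad\beta\text{ is $p$-admissible}.
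\]
We also fix an integer $N>\beta+1/p$ and a number $0<a<\min(p,1)$. Then $\omega_N(f,t)_p\lesssim\omega_\beta(f,t)_p$ by \cite[Property~8]{KT}.

Let $Q(x,t)$ be the cube with centre $x$ and side $t$, and let $\Pi_k$ be the polynomials of total degree at most $k$. Set
\begin{gather*}
\langle f\rangle_Q=\Big(\frac1{|Q|}\int_Q|f|^a\Big)^{1/a},\qquad
\osc(f,Q)=\inf_{\pi\in\Pi_{N-1}}\langle f-\pi\rangle_Q,\\
\Omega(f,t)=\sup_{x\in\R^d}\osc(f,Q(x,t)).
\end{gather*}
The conditions $\Omega(f,t)=O(t^\lambda)$ define the Morrey--Campanato scale, which includes BMO and the H\"older--Zygmund spaces. Whitney's inequality gives (see Subsection~2.1)
\begin{equation}\label{nik}
\Omega(f,t)\lesssim t^{-d/p}\omega_N(f,t)_p .
\end{equation}
The two sides can be far apart, because $\Omega$ does not count the cubes on which $f$ oscillates. The integral in \eqref{old} will be replaced by
\[
J(f,\delta)=\bigg(\int_0^\delta\omega_N(f,t)_p^p\,\Omega(f,t)^{q-p}\,\frac{dt}t\bigg)^{1/q}.
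\]

\subsection{Main results}
We speak of the \emph{spline case} if $p\le1$ and $\beta\in\N$. Put $s=\beta-1+1/p$ in the spline case and $s=\beta$ otherwise. The critical exponents $\lambda_*$ and $v_*$ are defined in four cases, which exhaust all possibilities.
\begin{itemize}
\item[(I)] If $\alpha<\beta$ and, in the spline case, also $\alpha<\beta-1+1/q$, then
\[\lambda_*=\frac{\alpha q-sp}{q-p},\qquad v_*=\infty.\]
\item[(II)] In the spline case with $\beta-1+1/q=\alpha<\beta$,
\[\lambda_*=\beta-1,\qquad v_*=q-p.\]
\item[(III)] In the spline case with $\beta-1+1/q<\alpha<\beta$,
\[\lambda_*=\frac{\alpha q-\beta}{q-1},\qquad v_*=q-1.\]
\item[(IV)] If $\alpha=\beta$, then $\lambda_*=\beta$ and $v_*=2$.
\end{itemize}

\begin{theorem}\label{main}
Let $\lambda\in\R$ and $0<v\le\infty$. The inequality
\begin{equation}\label{new}
\omega_\alpha(f,\delta)_q\lesssim\delta^\alpha\|f\|_p
+\omega_\beta(f,\delta)_p^{\frac pq}\,\Big\|\Big(\frac\delta t\Big)^\lambda\Omega(f,t)\Big\|_{L_v^*(\delta,1)}^{1-\frac pq}+J(f,\delta)
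\end{equation}
holds for all $f\in L_p(\R^d)$ and $\delta\in(0,1)$ if and only if
\[
\lambda<\lambda_*,\qquad\text{or}\qquad\lambda=\lambda_*\ \text{ and }\ v\le v_*.
\]
Under this condition it also holds for all $\delta>0$ without the term $\delta^\alpha\|f\|_p$, provided that $(\delta,1)$ is replaced by $(\delta,\infty)$.
\end{theorem}

Inserting \eqref{nik} into \eqref{new}, we recover \eqref{old}.

\begin{corollary}\label{cor}
Let $(\lambda,v)=(\lambda_*,v_*)$, let $\alpha+m$ be $p$-admissible, and let $N>\alpha+m+1/p$. Then the right-hand side of \eqref{new} is at most a constant multiple of the right-hand side of \eqref{old} with
\[
\eta(t)=\begin{cases}
t^\theta,&\gamma=0,\\
t^{1/p-1}\ln^{1/q}(t+1),&\text{in case {\rm(II)} with }d=1,\\
t^{\max(\theta-\gamma,\,s-\beta)},&\text{otherwise.}
\end{cases}
\]
\end{corollary}

Since $s-\beta\le(1/p-1)_+$, this weight never exceeds the one in \cite{KT}. Thus, even the worst case of \eqref{new} is at least as strong as \eqref{old}.

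Inequalities between moduli in different metrics originate in \cite{U} and were extended to $p<1$ in \cite{DiT}. Their sharp form for $1<p<q<\infty$ is due to \cite{ST,Tre}, and the periodic counterpart of \eqref{old} is in \cite{KTm}. Later developments, for $p\ge1$, include \cite{DoT,GOTT}.

Next we ask whether $\Omega$ can be replaced by Littlewood--Paley blocks. For $\lambda_*\le0$ this means passing from a Morrey or BMO norm to the weaker Besov norm. Let $\varphi$ be a Schwartz function with $\widehat\varphi$ supported in $\{1/2\le|\xi|\le2\}$ and $\sum_j\widehat\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Write $\varphi_t=t^{-d}\varphi(\cdot/t)$.

\begin{theorem}\label{besov}
Assume case {\rm(I)}. If $q\ge1$, then for all $f\in L_p\cap L_q$ and $\delta>0$,
\begin{equation}\label{LP}
\omega_\alpha(f,\delta)_q\lesssim\omega_\beta(f,\delta)_p^{\frac pq}\,\sup_{t\ge\delta}\Big(\Big(\frac\delta t\Big)^{\lambda_*}\|\varphi_t*f\|_\infty\Big)^{1-\frac pq}+\omega_N(f,\delta)_q,
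\end{equation}
and $\omega_N(f,\delta)_q\lesssim J(f,\delta)$. If $q<1$, then \eqref{LP} fails for Schwartz functions, whatever exponent is used in place of $\lambda_*$.
\end{theorem}

For $p\ge1$, $\beta\in\N$, and $f\in C_c^\infty$, the limit $\delta\to0$ in \eqref{LP} gives
\[
\|(-\Delta)^{\alpha/2}f\|_q\lesssim\|\nabla^\beta f\|_p^{p/q}\|f\|_{\dot B^{\lambda_*}_{\infty,\infty}}^{1-p/q}.
\]
Refined Sobolev inequalities of this kind are known: see \cite{GMO} for $p>1$, and \cite{CDDD,Led,KP} for results including $p=1$. Versions with Morrey--Campanato or BMO norms can be found in \cite{PP,VS,HLYY}. For $p=1$, the failure of the endpoint estimate with $v=\infty$ in cases (II) and (III) corresponds to the exceptional ranges in \cite{CDDD,BM,BSVY}.

For $p>1$, our upper estimates are close to these works. The main new points are the range $0<p<1$, non-integer orders for $p=1$, and the exact set of pairs $(\lambda,v)$ for moduli at a fixed scale. Note that for $p<1$ the exponent in case (III) is larger than the value $(\alpha q-sp)/(q-p)$ suggested by case (I), and $v_*$ jumps from $q-p$ to $q-1$ between cases (II) and (III).

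\begin{remark}
We do not treat $q=\infty$, where the factor $\omega_\beta^{p/q}$ disappears from \eqref{new}. For $p\le1$ and $\beta\notin\N$, the proof uses both steps $h$ and $-h$, as allowed by the definition in \cite{KT}. It does not apply to one-sided moduli.
\end{remark}

\section{Inequalities for local approximations and differences}

\subsection{Local approximation}
We use without comment that $\omega_k(f,Ct)_u\lesssim\omega_k(f,t)_u$ for $k\in\N$, and that $\osc(f,Q)\lesssim\osc(f,Q')$ if $Q\subset Q'$ and $|Q'|\lesssim|Q|$. For polynomials $\pi$ of bounded degree,
\begin{equation}\label{pol}
t^{|\nu|}\|\partial^\nu\pi\|_{L_\infty(Q(x,Ct))}\lesssim\langle\pi\rangle_{Q(x,t)} .
\end{equation}
The cube $Q(x,2t)$ is covered by $3^d$ cubes of side $t$, each sharing a cube of side $t/2$ with $Q(x,t)$. Comparing their best polynomials by \eqref{pol}, we get $\Omega(f,t')\asymp\Omega(f,t)$ for $t\le t'\le2t$.

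Whitney's inequality \cite{DL} states that, for $0<u<\infty$, the distance in $L_u(Q)$ from $f$ to $\Pi_{k-1}$ is at most $C\sup_h\|\Delta_h^kf\|_{L_u(\{x:\,[x,x+kh]\subset Q\})}$. Averaging the identity
\[
\Delta_h^kf(x)=\sum_{l=1}^k(-1)^l\binom kl\big(\Delta_{lz}^kf(x+lh)-\Delta_{h+lz}^kf(x)\big)
\]
over $|z|\le t$, we obtain
\begin{equation}\label{whit}
\inf_{\pi\in\Pi_{k-1}}t^{-d}\int_{Q(x,t)}|f-\pi|^u\lesssim\int_{|y|\le C}\int_{|h|\le C}|\Delta_{th}^kf(x+ty)|^u\,dh\,dy .
\end{equation}
Together with H\"older's inequality, this gives \eqref{nik} and
\begin{equation}\label{oscu}
\|\osc(f,Q(\cdot,t))\|_u\lesssim\omega_N(f,t)_u,\qquad a\le u<\infty.
\end{equation}

The next lemma is a polynomial version of Lerner's decomposition \cite{Ler}.

\begin{lemma}\label{sparse}
Let $k\in\N$ and $g\in L_a(Q_0)$. For a cube $Q\subset Q_0$, let $\pi_Q\in\Pi_{k-1}$ minimize $c_Q=\langle g-\pi_Q\rangle_Q$. There are a family $\mathcal S$ of dyadic subcubes of $Q_0$ and disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$, such that
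\[
\int_{Q_0}|g-\pi_{Q_0}|^q\lesssim\sum_{Q\in\mathcal S}|Q|\,c_Q^q .
\]
\end{lemma}

\begin{proof}
Start with $Q_0$. If $Q$ has been selected, select the maximal dyadic $Q'\subset Q$ with $\langle g-\pi_Q\rangle_{Q'}^a>2c_Q^a$. Their total measure is at most $|Q|/2$; let $E_Q$ be the rest of $Q$. Then $|g-\pi_Q|\lesssim c_Q$ a.e.\ on $E_Q$. By maximality and \eqref{pol}, $|\pi_{Q'}-\pi_Q|\lesssim c_Q$ on $Q'$. Hence $|g-\pi_{Q_0}|\lesssim\sum_{\mathcal S}c_Q1_Q$ a.e., which suffices for $q\le1$. For $q>1$ and $\psi\ge0$, with $\mathcal M$ the Hardy--Littlewood maximal operator,
\[
\sum_{\mathcal S}c_Q\int_Q\psi\le2\sum_{\mathcal S}c_Q\int_{E_Q}\mathcal M\psi\lesssim\Big(\sum_{\mathcal S}|Q|c_Q^q\Big)^{1/q}\|\psi\|_{q'} .
\]
The claim follows by duality.
\end{proof}

\subsection{Smoothing and fractional differences}
We patch local best approximations, in the spirit of \cite{DP}. Take $\chi\in C^\infty$ supported in $Q(0,2)$ with $\sum_{k\in\Z^d}\chi(x-k)=1$. Let $\pi_{j,k}\in\Pi_{N-1}$ be a best $L_a$-approximation to $f$ on $Q_{j,k}=Q(2^{-j}k,2^{1-j})$. With $K=4N+8$, put
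\begin{gather*}
S_jf(x)=\sum_k\chi(2^jx-k)\pi_{j,k}(x),\qquad w_j=S_{j+1}f-S_jf,\\
o_j(x)=\osc(f,Q(x,K2^{-j})).
\end{gather*}
For a smooth function $w$, write
\[
[w]_t(x)=\max_{|\nu|\le N}\ \sup_{|y-x|\le(2N+2)t}t^{|\nu|}|\partial^\nu w(y)| .
\]

\begin{lemma}\label{smooth}
Let $f\in L_p$ and $t=2^{-j}$.
\begin{itemize}
\item[(a)] For every $\pi\in\Pi_{N-1}$, $[S_jf-\pi]_t(x)\lesssim\langle f-\pi\rangle_{Q(x,Kt)}$. Moreover, $[w_j]_t\lesssim o_j$.
\item[(b)] $\|[S_jf]_t\|_q\lesssim t^{-\theta}\|f\|_p$ and $\|S_jf\|_\infty\lesssim t^{-d/p}\|f\|_p$.
\item[(c)] $\|f-S_0f\|_u\lesssim\omega_N(f,1)_u$ for $a\le u<\infty$.
\item[(d)] $\|f-S_0f\|_q+\omega_N(f,1)_q\lesssim J(f,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\langle\pi_{j,k}-\pi\rangle_{Q_{j,k}}\lesssim\langle f-\pi\rangle_{Q_{j,k}}$. So \eqref{pol} and the Leibniz rule give the first estimate in (a), and the same bound for $[S_{j+1}f-\pi]_t$. Subtracting gives the second estimate. Part (b) is the case $\pi=0$, since $\langle f\rangle_{Q(\cdot,Kt)}$ is at most $\|f\|_p$ in $L_p$ and at most $t^{-d/p}\|f\|_p$ in $L_\infty$.

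The same comparison shows that $\pi_{0,k}$ is a near-best approximation in $L_u(Q_{0,k})$. Summing \eqref{whit} over $k$ gives (c).

For (d), apply Lemma~\ref{sparse} to every $Q_{0,k}$ and use \eqref{oscu}:
\begin{align*}
\|f-S_0f\|_q^q&\lesssim\sum_{i\ge0}\|\osc(f,Q(\cdot,2^{2-i}))\|_q^q\\
&\lesssim\sum_{i\ge0}\omega_N(f,2^{-i})_p^p\,\Omega(f,2^{-i})^{q-p}\lesssim J(f,1)^q .
\end{align*}
Finally, $|\Delta_h^NS_0f|\lesssim o_0$ for $|h|\le1$ by (a), and $\|o_0\|_q\lesssim J(f,1)$ in the same way.
\end{proof}

\begin{lemma}\label{diff}
Let $0<\sigma<N$, let $w$ be smooth and bounded, and let $0<|h|\le t$. Then
\[
|\Delta_h^\sigma w(x)|\lesssim\Big(\frac{|h|}t\Big)^\sigma\sum_{k\ge0}c_k\,[w]_t\Big(x-kt\frac h{|h|}\Big).
\]
Here $c_0=1$, and for $k\ge1$, $c_k=k^{-1-\sigma}$ if $\sigma\notin\N$ and $c_k=0$ if $\sigma\in\N$. In particular, $\sum c_k^{\min(u,1)}<\infty$ for $u$-admissible $\sigma$.
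\end{lemma}

\begin{proof}
The case $\sigma\in\N$ is clear. Otherwise we may assume that $d=1$, $t=1$, $x=0$, and $h>0$. Take a smooth $\psi$ equal to $1$ on $[-2N,2N]$ and supported in $[-2N-2,2N+2]$.

In $\Delta_h^\sigma((1-\psi)w)(0)$, only terms with $(n-\sigma)h>2N$ occur. There are $O(1/h)$ indices with $(n-\sigma)h\in[k,k+1)$, and each coefficient is $O((k/h)^{-1-\sigma})$. This gives the terms with $k\ge1$.

Next, with $l=\lceil\sigma\rceil$,
\[
\Delta_h^\sigma(\psi w)(0)=\sum_{n\ge0}(-1)^n\binom{\sigma-l}n\Delta_h^l(\psi w)((\sigma-l-n)h).
\]
Only $n\lesssim1/h$ contribute, and the $n$th term is $O((1+n)^{l-\sigma-1}h^l[w]_1(0))$. The sum is $O(h^\sigma[w]_1(0))$.
\end{proof}

In particular, for every Schwartz function $\psi$ and all $h$ and $t$,
\begin{equation}\label{ker}
\|\Delta_h^\sigma\psi_t\|_1\lesssim(|h|/t)^\sigma .
\end{equation}

The following summation lemma is a variant of Oru's argument; see \cite{BM01}.

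\begin{lemma}\label{sum}
Let $\lambda<\alpha$ and $0<u<q$. Suppose that $b_j>0$, $b_{j+1}\ge2^{-(\alpha-\lambda)/2}b_j$, and $0\le z_j(x)\le2^{-j\lambda}b_j$. Then
\[
\Big\|\sum_j2^{j\alpha}z_j\Big\|_q^q\lesssim\sum_j2^{j(\alpha q-\lambda(q-u))}\,b_j^{q-u}\,\|z_j\|_u^u .
\]
\end{lemma}

\begin{proof}
Fix $x$. The numbers $A_j=2^{j(\alpha-\lambda)}b_j$ grow geometrically, and $\xi_j=2^{j\lambda}z_j(x)/b_j\le1$. If $\Sigma^q=\sum A_j^q\xi_j^u$, then $A_j\xi_j\le\min(A_j,A_j^{1-q/u}\Sigma^{q/u})$. Hence $\sum A_j\xi_j\lesssim\Sigma$. Raise this to the power $q$ and integrate.
\end{proof}

\subsection{A weak-type inequality}
Given $\lambda$, define a measure $\mathfrak m$ on $\R^d\times\{j\in\Z:j\le0\}$ by
\[
\int\Phi\,d\mathfrak m=\sum_{j\le0}2^{j(s-\lambda)p}\int_{\R^d}\Phi_j(x)\,dx .
\]
It is invariant under translations in $x$ that depend on $j$. Let $\|\cdot\|_{p,\infty}$ be the weak $L_p(\mathfrak m)$ quasi-norm. Integration of the distribution function gives
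\begin{equation}\label{trunc}
\int\min(B,|\Phi|)^u\,d\mathfrak m\lesssim B^{u-p}\|\Phi\|_{p,\infty}^p,\qquad u>p.
\end{equation}

The next lemma is the key step. For $p\ge1$ and integer orders, estimates of this type go back to \cite{CDDD,BSVY}; see also \cite{HLYYZ}. The reduction to lines is as in \cite{BSVY}.

\begin{lemma}\label{weak}
Let $f\in L_p$ and $W=\omega_\beta(f,1)_p$. Then
\begin{equation}\label{dil}
\omega_N(f,t)_p\lesssim t^sW,\qquad t\ge1.
\end{equation}
If $\lambda<\beta$ and, in the spline case, $\lambda<\beta-1$, then
\begin{equation}\label{wk}
\|2^{j\lambda}o_j\|_{p,\infty}\lesssim W.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to lines.} Write $t=2^{-j}\ge1$. Apply \eqref{whit} with $u=a$, and then Minkowski's inequality in the normable space weak $L_{p/a}(\mathfrak m)$. We see that it suffices to prove, uniformly in $|h|\le C$,
\begin{equation}\label{goal}
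\|\Delta_{th}^Nf\|_p\lesssim t^sW,\qquad\|t^{-\lambda}\Delta_{th}^Nf\|_{p,\infty}\lesssim W.
\end{equation}
Let $D_\zeta^\beta$ be the operator with symbol $(i\xi\cdot\zeta)^\beta$. By the realization theorem \cite[Property~17]{KT} and a dilation, there is an entire function $P\in L_p$ with spectrum in the unit ball such that
\[
\|f-P\|_p+\sup_{|\zeta|=1}\|D_\zeta^\beta P\|_p\lesssim W.
\]
For $f-P$, both estimates \eqref{goal} are clear, as $\sum_{j\le0}2^{jsp}<\infty$.

Let $g$ and $G_\pm$ be the restrictions of $P$ and $D_{\pm h/|h|}^\beta P$ to a line parallel to $h$. For almost every line, these are functions in $L_p(\R)$ with spectrum in $[-1,1]$, and $\widehat{G_\pm}=(\pm i\xi)^\beta\widehat g$. By Fubini's theorem, it is enough to prove \eqref{goal} for $g$, with $0<h\le C$ and with $W_0=\|G_+\|_p+\|G_-\|_p$ in place of $W$.

\emph{Step 2: $p>1$ or $\beta\notin\N$.} We claim that $\|G_+\|_{H_p(\R)}\lesssim W_0$, where $H_p$ is the real Hardy space. For $p>1$ this is trivial. For $p\le1$, we have $g\in L_2$ and
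\[
G_-=\cos(\pi\beta)\,G_++\sin(\pi\beta)\,\widetilde G_+,
\]
where $\widetilde G_+$ is the Hilbert transform of $G_+$. Since $\sin\pi\beta\ne0$, we get $\|\widetilde G_+\|_p\lesssim W_0$. The functions $G_+\pm i\widetilde G_+$ belong to the analytic classes $H_2$ of the two half-planes and have boundary values in $L_p$. By Smirnov's theorem they belong to the analytic classes $H_p$, and the claim follows.

Take the one-dimensional $\varphi$, and define $\psi$ by $\widehat\psi=(i\xi)^{-\beta}\widehat\varphi$. By the maximal characterization of $H_p$ \cite[Ch.~III]{St}, the function
\[
G^*(x)=\sup_{\rho>0}\ \sup_{|y-x|\le N\rho}\big(|\psi_\rho*G_+(y)|+|(\psi^{(N)})_\rho*G_+(y)|\big)
\]
satisfies $\|G^*\|_p\lesssim W_0$. We have $g=\sum_i2^{-i\beta}\psi_{2^{-i}}*G_+$. Estimate the difference $\Delta_{th}^N$ of the $i$th term by its values if $2^ith>1$, and by its $N$th derivative otherwise. Since $0<\beta<N$, this yields
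\[
|\Delta_{th}^Ng(x)|\lesssim t^\beta\sum_{k=0}^NG^*(x+kth).
\]
Here $s=\beta$, so the first estimate in \eqref{goal} follows. The second follows from
\[
\sum_j2^{j(\beta-\lambda)p}\,\big|\{G^*>\tau2^{j(\beta-\lambda)}\}\big|\lesssim\tau^{-p}\|G^*\|_p^p ,
\]
which is obtained by summing a geometric series at each point.

\emph{Step 3: the spline case.} Now $G_+=g^{(\beta)}$. Let $\mu$ be the measure with mass $\max_{[k,k+1]}|G_+|^p$ at each $k\in\Z$. By the Plancherel--P\'olya inequality \cite[Ch.~1]{Tri}, $\mu(\R)\lesssim W_0^p$. Since $p\le1$, we have $(\int_I|G_+|)^p\le\mu(I)$ for every half-open dyadic interval $I$ with $|I|\ge1$.

Fix a power of two $L\ge\max(1,NC)$. The interval $[x,x+Nth]$ is covered by two adjacent dyadic intervals $I,I'$ of length $Lt$. Therefore
\begin{equation}\label{line}
|\Delta_{th}^Ng(x)|^p\lesssim\Big(t^{\beta-1}\int_x^{x+Nth}|G_+|\Big)^p\le t^{(\beta-1)p}\big(\mu(I)+\mu(I')\big).
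\end{equation}
As $sp=(\beta-1)p+1$, integration gives the first estimate in \eqref{goal}.

Let $\kappa=(\lambda-\beta+1)p<0$. Call a dyadic interval $I$ \emph{heavy} if $|I|\ge1$ and $\mu(I)>c\tau^p|I|^\kappa$, with a small fixed $c>0$. If $t^{-\lambda}|\Delta_{th}^Ng(x)|>\tau$, then one of the intervals in \eqref{line} is heavy. Since $t^{(\lambda-s)p}\cdot t=t^\kappa$, the $\mathfrak m$-measure of this set is at most $C\sum_{I\text{ heavy}}|I|^\kappa$.

Every heavy interval contains a minimal one, and the minimal ones are disjoint. If $I_0$ is minimal, then, because $\kappa<0$,
\[
\sum_{I\supset I_0}|I|^\kappa\lesssim|I_0|^\kappa\lesssim\tau^{-p}\mu(I_0).
\]
Summing over $I_0$ completes the proof.
\end{proof}

\section{Proofs of the main results}

Replacing $f$ by $f(\delta\,\cdot)$ and putting $T=1/\delta$, we see that \eqref{new} is equivalent to
\begin{equation}\label{scaled}
\omega_\alpha(f,1)_q\lesssim Z+W^{\frac pq}\,\|t^{-\lambda}\Omega(f,t)\|_{L_v^*(1,T)}^{1-\frac pq}+J,\qquad T>1,
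\end{equation}
where $Z=T^{-\alpha-\theta}\|f\|_p$, $W=\omega_\beta(f,1)_p$, and $J=J(f,1)$. Letting $T\to\infty$ gives
\begin{equation}\label{hom}
\omega_\alpha(f,1)_q^q\lesssim\omega_\beta(f,1)_p^p\,\|t^{-\lambda}\Omega(f,t)\|_{L_v^*(1,\infty)}^{q-p}+J(f,1)^q .
\end{equation}
After a dilation, this is the last assertion of Theorem~\ref{main}.

\subsection*{Proof of Theorem~\ref{main}: sufficiency}
Choose $j_0\le0$ with $2^{-j_0}\le T<2^{1-j_0}$. In this proof $j$ runs over $j_0\le j<0$. Put
\[
B_j=2^{j\lambda_*}\|o_j\|_\infty,\qquad B=\|(B_j)\|_{\ell_{v_*}}.
\]
The assumption on $(\lambda,v)$ and the doubling property of $\Omega$ give $B\lesssim\|t^{-\lambda}\Omega(f,t)\|_{L_v^*(1,T)}$. So we may take $\lambda=\lambda_*$, and we have to show that, for $0<|h|\le1$,
\[
\|\Delta_h^\alpha f\|_q\lesssim Z+J+W^{p/q}B^{1-p/q}.
\]
Write $f=(f-S_0f)+S_{j_0}f+\sum_jw_j$. By Lemmas~\ref{smooth} and~\ref{diff},
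\begin{equation}\label{ends}
\|\Delta_h^\alpha(f-S_0f)\|_q+\|\Delta_h^\alpha S_{j_0}f\|_q\lesssim J+Z,
\end{equation}
and
\begin{equation}\label{mid}
\Big\|\Delta_h^\alpha\sum_jw_j\Big\|_q\lesssim\sup_{(y_j)\subset\R^d}\Big\|\sum_j2^{j\alpha}o_j(\cdot+y_j)\Big\|_q .
\end{equation}
We may assume that $B>0$. In cases (I)--(III) we have $\lambda<\alpha$. Following \cite{KP}, we majorize $B_j$ by the slowly varying sequence
\[
b_j=\max_iB_i\,2^{-|i-j|(\alpha-\lambda)/2},\qquad\|(b_j)\|_{\ell_{v_*}}\lesssim B.
\]
It satisfies the hypothesis of Lemma~\ref{sum}. The right-hand side in that lemma does not change under translations of the $z_j$, so the shifts $y_j$ play no role. Denote the right-hand side of \eqref{mid} by $U$.

\emph{Case} (I). Here $\lambda<\beta$, and $\lambda<\beta-1$ in the spline case. Take $p<u<q$. We have $\alpha q-\lambda(q-u)=(s-\lambda)p+\lambda u$ and $2^{j\lambda}o_j\le B$. Lemma~\ref{sum}, \eqref{trunc}, and \eqref{wk} give
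\[
U^q\lesssim B^{q-u}\int\min(B,2^{j\lambda}o_j)^u\,d\mathfrak m\lesssim W^pB^{q-p}.
\]

\emph{Case} (II). Take $u=p$, so that $\alpha q-\lambda(q-p)=sp$. By \eqref{oscu} and \eqref{dil}, $\|o_j\|_p\lesssim2^{-js}W$. Hence $U^q\lesssim W^p\sum_jb_j^{q-p}\lesssim W^pB^{q-p}$.

\emph{Case} (III). Now $p\le1<q$ and $\lambda<\alpha<\beta$. Let $F=S_0f$. Lemma~\ref{smooth}(a) with $\pi\in\Pi_{\beta-1}$ and \eqref{whit} with $k=\beta$ give $\|\nabla^\beta F\|_p\lesssim W$. Also
\[
|\nabla^\beta F|\le C\sum_j2^{j(\beta-\lambda)}B_j+G_2\le CB+G_2,\qquad G_2=|\nabla^\beta S_{j_0}f| .
\]
Thus $|\nabla^\beta F|\le G_1+G_2$ with $G_1=\min(CB,|\nabla^\beta F|)$, and
\[
\|G_1\|_1\lesssim W^pB^{1-p},\qquad\|G_2\|_q\lesssim T^{-\beta-\theta}\|f\|_p .
\]
Let $\mathcal A_j$ denote the mean over $Q(x,K2^{-j})$. By the Poincar\'e inequality in $L_1$,
\[
o_j\lesssim z_j+2^{-j\beta}\mathcal A_jG_2+\mathcal A_j|f-F|,\qquad z_j=\min(o_j,2^{-j\beta}\mathcal A_jG_1).
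\]
The last two terms contribute to $U$ at most
\[
\sum_j2^{j(\alpha-\beta)}\|G_2\|_q+\sum_j2^{j\alpha}\|f-F\|_q\lesssim Z+J .
\]
To $z_j$ we apply Lemma~\ref{sum} with $u=1$. As $\alpha q-\lambda(q-1)=\beta$, the $q$th power of their contribution is at most $C\|G_1\|_1\sum_jb_j^{q-1}\lesssim W^pB^{q-p}$.

\emph{Case} (IV). Put $g=\Delta_h^\beta f=g_1+g_2$, where $g_1=\sum_j\Delta_h^\beta w_j$. Then $\|g\|_p\le W$, and $\|g_2\|_q\lesssim Z+J$ by \eqref{ends}. Restrict all functions to a line parallel to $h$. On this line $\|w_j^{(k)}\|_\infty\lesssim2^{j(k-\beta)}B_j$ for $k\le N$. Write $\varphi=\psi*\varphi$ with a Schwartz function $\psi$ and use \eqref{ker}. This gives
\[
\|\varphi_{2^{-i}}*\Delta_h^\beta w_j\|_\infty\lesssim2^{(i-j)\beta}\min(1,2^{(j-i)N})B_j .
\]
By Young's inequality, $\sum_i\|\varphi_{2^{-i}}*g_1\|_\infty^2\lesssim B^2$. Since $g_1$ is bounded, the embedding $\dot B^0_{\infty,2}\subset\mathrm{BMO}$ yields $\|g_1\|_{\mathrm{BMO}(\R)}\lesssim B$.

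Apply Lemma~\ref{sparse} to $g$ with $k=1$ and $Q_0=[-R,R]$. We have $c_Q\lesssim\min(B,\langle g\rangle_Q)+\langle g_2\rangle_Q$, and so
\begin{align*}
\int_{Q_0}|g-\pi_{Q_0}|^q&\lesssim B^{q-p}\int_\R(\mathcal M|g|^a)^{p/a}+\int_\R(\mathcal M|g_2|^a)^{q/a}\\
&\lesssim B^{q-p}\int_\R|g|^p+\int_\R|g_2|^q .
\end{align*}
On almost every line $g\in L_p(\R)$, and hence $\pi_{Q_0}\to0$ as $R\to\infty$. Use Fatou's lemma and integrate over the lines. We get $\|g\|_q^q\lesssim W^pB^{q-p}+(Z+J)^q$.\qed

\subsection*{Proof of Theorem~\ref{main}: necessity}

\emph{Case} (I). Suppose that \eqref{new} holds with some $\lambda>\lambda_*$. We choose a non-zero, compactly supported $\phi\ge0$ and a number $l>\lambda_*$ such that, for small $t$,
\begin{equation}\label{bump}
\omega_\beta(\phi,t)_p\lesssim t^s,\qquad\Omega(\phi,t)\lesssim t^l,\qquad\omega_\alpha(\phi,t)_q\gtrsim t^\alpha .
\end{equation}
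Outside the spline case, take $\phi\in C^\infty$ and $l=N$; the first bound follows from Lemma~\ref{diff}. In the spline case, take $l=\beta-1$ and a box spline with $d+\beta-1$ directions, any $d$ of which are linearly independent \cite[Ch.~I]{BHR}. It belongs to $W_\infty^{\beta-1}$ and is a polynomial of degree at most $\beta-1$ on each cell of a finite arrangement of hyperplanes. Thus $\Delta_h^\beta\phi=O(|h|^{\beta-1})$, and this difference vanishes off a set of measure $O(|h|)$. So the first two bounds hold.

If $\alpha\in\N$, the third bound follows from Fatou's lemma, since $\partial_1^\alpha\phi\ne0$. If $\alpha\notin\N$, translate a small cube on which $\phi\ge c>0$ far in the direction $e_1$. On the translated cube, all non-zero terms of $\Delta_{te_1}^\alpha\phi$ have the same sign, and at least $c'/t$ of them are of size $t^{1+\alpha}$. This again gives the bound.

Apply \eqref{new} to $f=\phi(\cdot/\varepsilon)$, and fix $\lambda_*<\lambda'<\min(\lambda,l)$. By \eqref{bump}, as $\delta\to0$ the last two terms of \eqref{new} are
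\[
O\big(\delta^{(sp+\lambda'(q-p))/q}\big)=o(\delta^\alpha).
\]
Hence $\varepsilon^{d/q-\alpha}\lesssim\varepsilon^{d/p}$, which is false for small $\varepsilon$.

\emph{Reduction of cases} (II)--(IV) \emph{to $d=1$.} In these cases $v_*<\infty$. Inequality \eqref{hom} with $\lambda>\lambda_*$ implies \eqref{hom} with $(\lambda_*,\infty)$. So it suffices to show that \eqref{hom} with $\lambda=\lambda_*\ge0$ forces $v\le v_*$.

Let $g$ be a bounded function on $\R$ with $\omega_N(g,t)_p=O(t^\varepsilon)$ for some $\varepsilon>0$. We allow $g$ to be compactly supported or, if $\lambda>0$, periodic. In the periodic case, $L_u$-norms are understood as means over a period. Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
\[
\chi_R(x)=\prod_{i=1}^d\chi(x_i/R),\qquad f_R(x)=g(x_1)\chi_R(x).
\]
Let $V=R^{d-1}$ in the first case and $V=R^d$ in the second. For $u$-admissible $\sigma$, dominated convergence in the series for $\Delta_h^\sigma$ shows that
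\[
V^{-1/u}\|\Delta_h^\sigma f_R-\chi_R\,\Delta_{h_1}^\sigma g\|_u\to0\quad\text{as }R\to\infty,
\]
uniformly in $|h|\le1$. For $\sigma=N$ this quantity is $O(|h|/R)$. Moreover,
\[
\Omega(f_R,t)\lesssim\Omega(g,t)+C_g\min(t/R,1),
\]
and $1$ may be replaced by $t^{-1/a}$ if $g$ has compact support. Apply \eqref{hom} to $f_R$, divide by $V$, and let $R\to\infty$. We find that \eqref{hom} holds for $g$ in dimension one, with a constant independent of $g$.

\emph{Case} (IV). Take $g(x)=\sum_{k=1}^n2^{k\beta}e^{i2^{-k}x}$. The coefficients of $\Delta_h^\beta g$ are at most $1$ in modulus for $|h|\le1$, and are bounded below for $h=1$. All $L_u$-norms of a lacunary polynomial are equivalent \cite[Ch.~V]{Z}. Hence $\omega_\beta(g,1)_p\asymp\omega_\beta(g,1)_q\asymp n^{1/2}$. Further,
\[
\Omega(g,t)+\omega_N(g,t)_p\lesssim\sum_{k=1}^n2^{k\beta}\min(1,2^{-k}t)^N\lesssim\min(t,2^n)^\beta .
\]
So \eqref{hom} gives $n^{q/2}\lesssim n^{p/2+(q-p)/v}+1$, that is, $v\le2$.

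\emph{Cases} (II) \emph{and} (III). Here $\beta-1<\alpha<\beta$. For a finite set $E\subset[0,L]$, $L\ge\beta$, consider the compactly supported spline
\[
g(x)=\sum_{e\in E}\sum_{k=0}^\beta(-1)^k\binom\beta k(x-e-4kL)_+^{\beta-1}.
\]
Let $r(t)$ be the largest number of points of $E$ in an interval of length $t$. A truncated power is a polynomial on every interval not containing its knot. Therefore
\begin{equation}\label{spl}
\begin{gathered}
\omega_\beta(g,t)_p^p\lesssim\#E\cdot t^{sp},\qquad\Omega(g,t)\lesssim t^{\beta-1}r(t),\\
\Omega(g,t)\lesssim\#E\cdot L^{\beta-1}(L/t)^{1/a}\quad\text{for }t\ge L.
\end{gathered}
\end{equation}
In particular, $J(g,1)^q\lesssim\#E$ if $r(1)\lesssim1$.

For $x\le2L$ we have $\Delta_1^\alpha g(x)=\sum_{e\in E}\mathcal K(x-e)$, where
\[
\mathcal K(x)=\sum_{n\ge0}(-1)^n\binom{\alpha-\beta}n\mathcal B(x+\alpha-\beta-n),\qquad\mathcal B=\Delta_1^\beta(\cdot)_+^{\beta-1}.
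\]
The $B$-spline $\mathcal B\ge0$ is supported in $[-\beta,0]$, and its integer translates sum to a positive constant. The coefficients are positive and of order $(1+n)^{\beta-\alpha-1}$. Consequently,
\begin{equation}\label{pos}
\mathcal K\ge0,\qquad\mathcal K(x)\asymp x^{\beta-1-\alpha}\quad\text{for }x\ge\beta .
\end{equation}

In case (II), take $E=\{0\}$. Then $\mathcal K(x)\asymp x^{-1/q}$, and \eqref{hom} and \eqref{spl} give $\ln L\lesssim(\ln L)^{(q-p)/v}+1$ for large $L$. Thus $v\le q-p$.

In case (III) we use a Cantor set, as in \cite{BM,BSVY}. Let $\kappa=\lambda-\beta+1\in(0,1)$, $b=2^{1/\kappa}>2$, and
\[
E=\Big\{\ell\sum_{i=0}^{n-1}\epsilon_ib^i:\ \epsilon_i\in\{0,1\}\Big\},\qquad L=\ell b^n,\qquad\ell=\ell_0\,n^{1/(\kappa v)},
\]
where $\ell_0$ is a large constant. Then $\#E=2^n$ and $r(t)\lesssim1+(t/\ell)^\kappa$. By \eqref{spl},
\[
\|t^{-\lambda}\Omega(g,t)\|_{L_v^*(1,\infty)}\lesssim1+\ell^{-\kappa}n^{1/v}\lesssim1 .
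\]
So the right-hand side of \eqref{hom} is $O(2^n)$.

For each $0\le i<n$, the set $E$ has $2^{n-i-1}$ gaps of length $\asymp\ell b^i$. Each of them is preceded by a cluster of $2^i$ points of diameter $O(\ell b^i)$, and all these gaps are disjoint. On the right half of such a gap, \eqref{pos} gives $\Delta_1^\alpha g\gtrsim2^i(\ell b^i)^{\beta-1-\alpha}$. Since $(\beta-1-\alpha)q+1=-\kappa(q-1)$,
\[
\|\Delta_1^\alpha g\|_q^q\gtrsim\sum_{i<n}2^{n-i}\,2^{iq}(\ell b^i)^{-\kappa(q-1)}\asymp2^n\,n^{1-(q-1)/v}.
\]
Hence $v\le q-1$.\qed

\subsection*{Proof of Corollary~\ref{cor}}
By \eqref{nik} and $\omega_N\lesssim\omega_{\alpha+m}$, the term $J(f,\delta)$ is bounded by the last term in \eqref{old}. By \eqref{nik} and a dilation of \eqref{dil}, for $t\ge\delta$,
\[
(\delta/t)^{\lambda_*}\Omega(f,t)\lesssim\delta^{-d/p}\omega_\beta(f,\delta)_p\,(t/\delta)^e,\qquad e=s-d/p-\lambda_* .
\]
So the middle term in \eqref{new} is at most
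\[
C\delta^{-\theta}\omega_\beta(f,\delta)_p\,\|(t/\delta)^e\|_{L_{v_*}^*(\delta,1)}^{1-p/q}.
\]
In case (I), $e(1-p/q)=s-\alpha-\theta$, and the last factor equals $\delta^{-(s-\alpha-\theta)_+}$. In case (II) with $d=1$, we have $e=0$, and the factor equals $\ln^{1/q}(1/\delta)$. In the remaining cases $e<0$, and the factor is bounded. Since $\theta-\gamma\ge s-\beta$ in cases (II) and (III), with equality in case (II) for $d=1$, these are the stated weights.\qed

\subsection*{Proof of Theorem~\ref{besov}}
The bound $\omega_N(f,\delta)_q\lesssim J(f,\delta)$ is a dilation of Lemma~\ref{smooth}(d).

Let $q\ge1$. We use an absorption argument, an idea due in this context to Ledoux \cite{Led}. Write $\lambda=\lambda_*$ and $f_j=\varphi_{2^{-j}}*f$. By dilation and homogeneity, it suffices to prove that $\|f_j\|_\infty\le2^{-j\lambda}$ for all $j\le0$ implies
\[
\omega_\alpha(f,1)_q^q\lesssim D:=W^p+\omega_N(f,1)_q^q .
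\]
Take $u=1$ if $q=1$, and $\max(p,1)<u<q$ otherwise. Put
\[
\rho=\lambda+\frac{(s-\lambda)p}u,\qquad X=\sum_{j\le0}2^{j\rho u}\|f_j\|_u^u,\qquad Y=\sum_{j\le0}2^{j\rho u}\|o_j\|_u^u .
\]
Then $0<\alpha\le\rho<s<N$, and $X<\infty$ because $f\in L_u$. Also $\omega_N(f,1)_u^u\lesssim D$, since $z^u\le z^p+z^q$ for $z\ge0$. By Jackson's inequality, $f^+=f-\sum_{j\le0}f_j$ satisfies $\|f^+\|_u^u+\|f^+\|_q^q\lesssim D$.

By \eqref{ker}, for $|h|\le1$ we have $|\Delta_h^\alpha f_j|\lesssim2^{j\alpha}z_j$, where $z_j$ is the convolution of $|f_j|$ with a probability density. Apply Lemma~\ref{sum} with $b_j=1$ if $q>1$, and the triangle inequality if $q=1$. This gives $\omega_\alpha(f,1)_q^q\lesssim X+D$. It remains to show that $X\lesssim D$.

By \eqref{oscu} and Bernstein's inequality,
\[
\|o_j\|_u\lesssim\|f^+\|_u+\sum_{i\le0}\min(1,2^{(i-j)N})\|f_i\|_u .
\]
Young's inequality yields $Y\lesssim X+D$.

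In the opposite direction, Lemma~\ref{smooth} shows that $f=(f-S_0f)+\sum_{i<0}w_i$ and
\[
\|\varphi_{2^{-j}}*w_i\|_u\lesssim\min(1,2^{(i-j)N})\|o_i\|_u .
\]
Fix $M\in\N$, and let $f_j'$ be the sum of $\varphi_{2^{-j}}*w_i$ over $i<0$ with $|i-j|\le M$. With $\varepsilon=\min(\rho,N-\rho)$, Lemma~\ref{smooth}(c) and Young's inequality give
\[
\sum_{j\le0}2^{j\rho u}\|f_j-f_j'\|_u^u\le CD+C2^{-\varepsilon M}Y,
\]
where $C$ does not depend on $M$. Since $|w_i|\lesssim o_i$ and $\varphi$ decays rapidly,
\[
|f_j'(x)|\le C_M\sum_{k\in\Z^d}(1+|k|)^{-(d+1)/a}\,o_{j-M-1}(x-2^{-j}k).
\]
Raise this to the power $a<1$, and use the normability of weak $L_{p/a}(\mathfrak m)$ and \eqref{wk}. We obtain $\|2^{j\lambda}f_j'\|_{p,\infty}\le C_MW$. Finally,
\[
|f_j|\le\min(2^{-j\lambda},|f_j'|)+|f_j-f_j'|,
\]
so \eqref{trunc} gives $X\le C_MD+C2^{-\varepsilon M}X$. Choosing $M$ large proves \eqref{LP}.

Now let $q<1$. Take a non-zero Schwartz function $\phi$ with compact spectrum, and fix $\delta$. Let $k\ge0$ be a smooth $\Z^d$-periodic function with mean value $1$, and put $f=\phi\cdot(1-k(\cdot/\varepsilon))$. If $\varepsilon$ is small, depending only on $\phi$ and $\delta$, then $\varphi_t*f=0$ for all $t\ge\delta$. Let $k$ concentrate at the lattice points. Since $q<1$, we get $f\to\phi$ in $L_q$. Thus \eqref{LP}, with any exponent, would imply
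\[
\omega_\alpha(\phi,\delta)_q\lesssim\omega_N(\phi,\delta)_q\lesssim\delta^N .
\]
This is impossible, because $\omega_\alpha(\phi,\delta)_q\asymp\delta^\alpha$ for small $\delta$ by \cite[Corollary~2]{KT}.\qed

\end{document}
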